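\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\fB}{\mathfrak{B}}
\newcommand{\fD}{\mathfrak{D}}
\newcommand{\fu}{\mathfrak{u}}
\DeclareMathOperator{\Nef}{Nef}
\DeclareMathOperator{\Psef}{Psef}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Ann}{Ann}
\begin{document}

\title{\Large Spherical varieties whose effective cycles of one codimension are nef}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $X$ be a smooth projective spherical variety of dimension $n$. We prove that if the effective cycles of codimension $k$ on $X$ are nef for one $k$ with $1\leq k\leq n-1$, then the effective divisors on $X$ are nef. For horospherical varieties we determine all such $k$ from the marked Dynkin diagram. In particular, a horospherical variety has this property for $k=\lfloor n/2\rfloor$ only if it is homogeneous. We also give a spherical eightfold that has the property for $k=4$ but not for $k=3$.
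\end{abstract}

\tableofcontents

\section{Introduction}

On a rational homogeneous space, two subvarieties of complementary dimensions have a nonnegative intersection number. One may ask how much of the geometry of a variety is determined when this holds in a single codimension. The question was considered by Fulger \cite{Fulg11} for projective bundles over curves, and by Q.~Li \cite{Li15} for spherical varieties.

Let $X$ be a smooth complex projective variety of dimension $n$. Let $\Psef^k(X)$ be the closed cone spanned by the numerical classes of subvarieties of codimension $k$, and let $\Nef^k(X)$ be the dual cone of $\Psef^{n-k}(X)$. If $X$ is spherical, then $\Nef^k(X)\subseteq\Psef^k(X)$ by \cite[Thm.~1.1]{Li15}. We study the condition
\[
(P_k)\qquad\qquad \Nef^k(X)=\Psef^k(X).
\]
It says that subvarieties of dimensions $k$ and $n-k$ always have a nonnegative intersection number. Thus $(P_k)$ is equivalent to $(P_{n-k})$.

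The main theorem of \cite{Li15}, Theorem~1.2 there, classifies the toric and the toroidal varieties satisfying $(P_k)$. For horospherical varieties it shows that $(P_2)$ implies $(P_1)$ when $n\geq3$, and it describes those satisfying $(P_1)$. Later, Li \cite{Li15b} proved that horospherical varieties with nef tangent bundle are homogeneous. Suzuki and Watanabe \cite{SW18} observed that a spherical variety satisfies every $(P_k)$ if and only if its diagonal is nef. They showed that this fails for the nonhomogeneous odd symplectic Grassmannians of lines, and computed the cones of the one of dimension five.

Our first result removes both restrictions from Li's implication: $X$ need not be horospherical, and $k$ is arbitrary.

\begin{thm}[Theorems \ref{cells} and \ref{main}]\label{introA}
Let $X$ be a smooth projective spherical variety of dimension $n$ satisfying $(P_k)$ for some $1\leq k\leq n-1$. Then the following hold.

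$(i)$ $\Nef^1(X)=\Psef^1(X)$. In particular, $X$ is Fano.

$(ii)$ $\Psef^k(X)$ is generated by a $\mathbb Z$-basis of $\CH^k(X)$, namely the closures of the Bia\l ynicki-Birula cells of codimension $k$.
\end{thm}

Our second result settles the horospherical case for every $k$. Let $X$ be horospherical and satisfy $(P_1)$. The colors of its open orbit are simple roots. By \cite{Li15} they fall into two sets: the set $\fD_X$ of colors containing an orbit, and the set $\fD_0$ of colors pulled back by a fibration of $X$ over a flag variety. The fiber is a product of horospherical varieties $X_i$ of Picard number one. The nonhomogeneous ones were classified by Pasquier \cite{Pa09}, and we attach a number to each:
\[
\begin{array}{c|ccccc}
X_i&(B_m,\alpha_{m-1},\alpha_m)&(B_3,\alpha_1,\alpha_3)&(C_m,\alpha_j,\alpha_{j+1})&(F_4,\alpha_2,\alpha_3)&(G_2,\alpha_1,\alpha_2)\\ \hline
\kappa_i&2&3&2(m-j)&2&2
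\end{array}
\]
Consider also the numbers of vertices of the paths in the Dynkin diagram that join $\fD_X$ to $\fD_0$. Let $\kappa(X)$ be the minimum of these numbers and the $\kappa_i$, with $\min\emptyset=\infty$.

\begin{thm}[Theorem \ref{horo} and Corollary \ref{middle}]\label{introB}
Let $X$ be a smooth projective horospherical variety of dimension $n\geq2$, and let $1\leq k\leq n-1$.

$(i)$ $X$ satisfies $(P_k)$ if and only if it satisfies $(P_1)$ and $\min\{k,n-k\}<\kappa(X)$.

$(ii)$ $X$ satisfies $(P_{\lfloor n/2\rfloor})$ if and only if it is a rational homogeneous space.
\end{thm}

Part $(ii)$ strengthens the theorem of \cite{Li15b}. It also shows that no nonhomogeneous horospherical variety has nef diagonal.

Theorem \ref{introB} suggests two stronger forms of Theorem \ref{introA}, and both are false. First, $(P_k)$ with $k\leq n/2$ does not imply $(P_j)$ for all $j\leq k$: Proposition \ref{eightfold} gives a spherical eightfold satisfying $(P_4)$ but not $(P_3)$. Second, a variety studied by Ruzzi satisfies every $(P_k)$ without being homogeneous (Example \ref{fivefold}). We do not classify the nonhorospherical varieties satisfying $(P_1)$.

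The proof of Theorem \ref{introA} uses two ideas from \cite{Li15}: the effective K\"unneth decomposition of cycles on $X\times X$, which rests on \cite{FMSS95}, and the bound that $(P_k)$ imposes on exceptional loci. We combine them with the degeneration of the diagonal along a one-parameter subgroup. This degeneration is familiar for flag varieties \cite{BP00} and in Morse theory \cite{HL01}. Dual bases of cells on the varieties $X_i$ were studied in \cite{GPPS}.

Section \ref{sec2} collects the facts we need on spherical varieties and torus actions. Section \ref{sec3} proves Theorem \ref{introA}$(ii)$. In Section \ref{sec4} we prove Theorem \ref{introA}$(i)$, then Theorem \ref{introB}, and finish with the two examples.

\medskip
\textbf{Conventions and notations.} Varieties are irreducible and defined over $\C$. We fix a connected reductive group $G$, opposite Borel subgroups $B,B^-$ with common torus $T$, and the set $S$ of simple roots. Subsets of $S$ are identified with subdiagrams of the Dynkin diagram, and simple roots are numbered as in Bourbaki. For $I\subseteq S$, $P(I)\supseteq B$ is the parabolic subgroup whose Levi factor has simple roots $S\setminus I$. Cocharacters are cocharacters of $T$, and weights are counted with multiplicity. Statements of \cite{Li15} are numbered as in its first arXiv version.

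\section{Spherical varieties and torus actions}\label{sec2}

In this section we recall the results used later and draw some simple consequences.

Let $X$ be a smooth projective spherical variety. Rational and numerical equivalence agree on $X$, and every effective cycle is equivalent to an effective $B$-stable one \cite{FMSS95}. Every effective cycle on $X\times X$ is equivalent to a nonnegative combination of products of subvarieties \cite[Cor.~3.3]{Li15}. Products of nef classes are nef \cite[Thm.~1.1]{Li15}.

\begin{lem}[{cf.\ \cite[7.1]{Br97b}}]\label{fixed}
Let $T'\subseteq T$ be a subtorus. Each component of $X^{T'}$ is a smooth projective spherical $C_G(T')$-variety. The set $X^T$ is finite, and $\dim X^{T'}\leq2$ if $T'$ has codimension one.
\end{lem}

\begin{proof}
For $x\in X^{T'}$, the tangent space of $(Bx)^{T'}$ at $x$ is $\mathfrak b^{T'}x$. Hence the Borel subgroup $C_B(T')$ of $C_G(T')$ has finitely many orbits in $X^{T'}$. It acts through $C_B(T')/T'$. This group is trivial if $T'=T$, and has dimension at most two if $T'$ has codimension one.
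\end{proof}

Let $\lambda$ be a cocharacter and $\Phi$ a component of $X^\lambda$. Denote by $d^+(\Phi)$ and $d^-(\Phi)$ the numbers of positive and negative weights of $\lambda$ on $T_xX$, for $x\in\Phi$. By \cite{BB73}, the points $x$ with $\lim_{t\to0}\lambda(t)x\in\Phi$ form a locally closed affine space bundle of rank $d^+(\Phi)$ over $\Phi$, the \emph{cell} of $\Phi$. For a subvariety $Z\subseteq\Phi$, let $Z^+$ be the closure of its preimage in the cell. Define $Z^-$ in the same way using $t\to\infty$.

We call $\lambda$ \emph{generic} if $X^\lambda=X^T$. In this case the \emph{index} of $p\in X^T$ is $\ind_\lambda(p)=d^+(p)=\dim p^+$.

\begin{lem}\label{flow}
$(i)$ Let $R=\bigoplus R_m$ be a $T$-module, graded by $\lambda$, and let $\pi:X\to\PP(R)$ be equivariant. If $Z,Z'\subseteq X^\lambda$ are subvarieties mapping to the same $\PP(R_m)$, then $\pi(Z^+)\cap\pi(Z'^-)\subseteq\pi(Z)\cap\pi(Z')$.

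$(ii)$ If $Z,Z'\subseteq\Phi$ have complementary dimensions in $\Phi$, then $Z^+\cdot Z'^-$ equals their intersection number in $\Phi$. So if $\Phi$ fails $(P_j)$, then $X$ fails $(P_{j+d^+(\Phi)})$.
\end{lem}

\begin{proof}
We have $\pi(Z^+)\subseteq\PP(R_{\geq m})$ and $\pi(Z'^-)\subseteq\PP(R_{\leq m})$. The linear projections of these spaces to $\PP(R_m)$ are defined near $\PP(R_m)$, and they send $\pi(Z^+)$ and $\pi(Z'^-)$ to $\pi(Z)$ and $\pi(Z')$. This gives $(i)$. Taking an embedding for $\pi$, we see that $Z^+$ and $Z'^-$ meet only in $\Phi$. Near $\Phi$ they are the pullbacks of $Z$ and $Z'$ to the two cells, and these cells meet transversally along $\Phi$. This gives $(ii)$.
\end{proof}

Next let $X$ be a projective spherical variety, possibly singular, with open orbit $G/H$. The torus $(N_G(H)/H)^\circ$ acts on $X$, and its cocharacters span the linear part of the valuation cone \cite[\S6]{Kn91}. \emph{We always replace $G$ by its product with this torus.} By \cite{Br90}, the valuation cone is defined by the inequalities $\langle v,\sigma\rangle\leq0$, where $\sigma$ runs over the spherical roots. These are nonnegative combinations of simple roots, and they form a basis of a root system for an invariant scalar product. We obtain the following fact.
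\begin{quote}
$(\dagger)$ Let $f\in\C(X)$ be a $B$-eigenfunction whose weight $\chi$ is dominant and trivial on $Z(G)^\circ$. Then $v(f)\leq0$ for every $G$-invariant valuation $v$.
\end{quote}
Indeed, $\chi$ lies in the span of the spherical roots and pairs nonnegatively with them, so it is a nonnegative combination of them.

Let $p\in X$ be fixed by $B^-$. Write its stabilizer as $P^-$ with $P\supseteq B$, and put $L=P\cap P^-$. By the local structure theorem \cite{BLV86}, the affine open set $X_p=\{x\mid p\in\overline{Bx}\}$ is $P$-isomorphic to $R_u(P)\times N_p$, where $N_p\ni p$ is an affine spherical $L$-variety. If $X$ is smooth, then $N_p$ is an $L$-module with origin $p$, by Luna's slice theorem. We call a simple factor of $L$ \emph{attached} if its diagram is adjacent to a simple root of $G$ outside $L$.

\begin{lem}\label{central}
Let $\chi_1,\dots,\chi_m$ be weights of $(B\cap L)$-eigenfunctions in $\C[N_p]$ that vanish at $p$. Assume that they are orthogonal to the coroots of all attached factors. Then some cocharacter $z$ of $Z(L)$ satisfies $\langle z,\chi_i\rangle>0$ for all $i$.
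\end{lem}

\begin{proof}
Otherwise, a nonempty product $f$ of these functions has a weight $\chi$ that is trivial on $Z(L)^\circ$. Then $\chi$ lies in the span of the roots of the unattached factors. These are simple factors of $G$, so $\chi$ is dominant for $G$. Extend $f$ to $X_p$ by $R_u(P)$-invariance. It vanishes on a dense subset of $Gp$. So $v(f)>0$ for a $G$-invariant valuation $v$ with center $Gp$, contradicting $(\dagger)$.
\end{proof}

Let $V$ be a spherical $L$-module. Decompose $V$ as finely as possible into submodules such that each simple factor of $L$ acts nontrivially on at most one of them. We call these submodules \emph{blocks}. The \emph{factors of a block} are the simple factors acting nontrivially on it.

\begin{prop}[\cite{Ka80,BR96,Le98}]\label{list}
Up to isogenies and automorphisms, a block with at least one factor is in the following list.

$(a)$ $SL_b$ on $\C^b$, $S^2\C^b$ or $\Lambda^2\C^b$, or on the sum of $\C^b$ or $\Lambda^2\C^b$ with $\C^b$ or its dual; $Sp_{2b}$ on one or two copies of $\C^{2b}$; $SO_b$ on $\C^b$, $b\geq5$; $G_2$ on $\C^7$; $Spin_7$, $Spin_9$ or $Spin_{10}$ on a (half-)spin module; $Spin_8$ on the sum of its half-spin modules; $E_6$ on $\C^{27}$.

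$(b)$ $SL_a\times SL_b$ on $\C^a\otimes\C^b$, possibly plus the standard module of one factor or its dual.

$(c)$ $Sp_{2a}\times SL_2$ on $\C^{2a}\otimes\C^2$, possibly plus $\C^2$; $K_1\times SL_2\times K_2$ on $(U_1\otimes\C^2)\oplus(\C^2\otimes U_2)$, where $K_i$ is $SL(U_i)$ or $Sp(U_i)$.

$(d)$ $Sp_{2a}\times SL_3$ on $\C^{2a}\otimes\C^3$, $a\geq2$; $Sp_4\times SL_b$ on $\C^4\otimes\C^b$, $b\geq4$.
\end{prop}

For a cocharacter $\lambda$, let $c(\lambda)$ be the number of its positive weights on $V$. For a simple factor $M$ of $L$, put $c(M)=c(\theta^\vee)$, where $\theta$ is any long root of $M$. In simply laced types all roots count as long.

\begin{lem}\label{cheap}
Consider a block having a factor of rank at least two. Let $L_1$ be any factor of the block, and let $r$ be its rank. Then the block has a factor $M$ of rank at least two such that either $M=L_1$ and $c(M)\leq r+1$, or $M\neq L_1$ and $c(M)\leq r+2$.
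\end{lem}

\begin{proof}
In case $(a)$ we have $c\leq b-1$ for $SL_b$, $c\leq4$ for $Spin_8$, $Spin_9$ and $Spin_{10}$, $c=6$ for $E_6$, and $c\leq2$ otherwise. In case $(b)$, say $L_1=SL_b$. If $a<b$, then $c(L_1)\leq a+1\leq b$. If $a\geq b$, then $c(SL_a)\leq b+1$. In case $(c)$, a factor of rank at least two has $c=2$. In case $(d)$, take $M=Sp_{2a}$ with $c=3$, respectively $M=SL_b$ with $c=4$.
\end{proof}

\section{Effective cycle classes versus cells}\label{sec3}

In this section we show that under $(P_k)$ the cells generate the effective cone, and we deduce a restriction on the degenerations of the diagonal.

Let $X$ be a smooth projective spherical variety of dimension $n$, and let $\lambda$ be generic. Let $\mathcal G\subseteq X\times X\times\mathbb A^1$ be the closure of $\{(x,\lambda(t)x,t)\mid t\neq0\}$. Its fiber $\Delta_0$ over $0$ is an effective $n$-cycle, rationally equivalent to the diagonal.

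Linearize the action analytically near $p\in X^T$, with coordinates $(a,b)$ in the positive and negative weight spaces. The map
\begin{equation}\label{local}
(a,b,t)\longmapsto\big((a,\lambda(t)^{-1}b),\ (\lambda(t)a,b),\ t\big)\in\mathcal G
\end{equation}
is holomorphic near the origin. Setting $t=0$, we see that $p^+\times p^-$ is a component of $\Delta_0$. For a component $\Gamma$ of $\Delta_0$, denote its two projections by $\Gamma_1,\Gamma_2\subseteq X$.

\begin{thm}\label{cells}
Assume $(P_k)$, and let $p_1,\dots,p_b$ be the fixed points of index $k$.

$(i)$ We have $p_i^+\cdot p_j^-=\delta_{ij}$. The $p_i^+$ generate $\Psef^{n-k}(X)$ and the $p_i^-$ generate $\Psef^k(X)$. These two sets of classes are $\mathbb Z$-bases of the corresponding Chow groups, and they do not depend on $\lambda$.

$(ii)$ The only components $\Gamma$ of $\Delta_0$ with $\dim\Gamma_1\geq k$ and $\dim\Gamma_2\geq n-k$ are the $p_i^+\times p_i^-$.
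\end{thm}

\begin{proof}
The two sets are $\mathbb Z$-bases because the cells form affine pavings. The cycle $\Delta_0-\sum p_i^+\times p_i^-$ is effective, so it is equivalent to a positive combination of products of subvarieties. Let $\sum c_l\,U_l\times V_l$ be the part with $\dim U_l=k$. The diagonal acts as the identity, so every class $w$ of dimension $k$ satisfies
\begin{equation}\label{expand}
w=\sum_i(w\cdot p_i^-)\,p_i^++\sum_lc_l(w\cdot V_l)\,U_l.
\end{equation}
Take $w=p_j^+$. All coefficients are nonnegative by $(P_k)$, and $p_j^+\cdot p_j^-=1$ by Lemma \ref{flow}. Comparing degrees shows that all other coefficients vanish. Thus $p_j^+\cdot p_i^-=\delta_{ij}$, and each $V_l$ is orthogonal to every $p_j^+$. A subvariety is not numerically trivial, so the second sum is empty. Now \eqref{expand} and duality give the statement on the cones. A basis generating a cone consists of the primitive vectors of its extremal rays, so it does not depend on $\lambda$.

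For $(ii)$, let $\Gamma$ satisfy the two inequalities. At a general point of $\Gamma$, the cotangent space is spanned by two subspaces pulled back from the factors, of dimensions at least $k$ and $n-k$. Hence $k$ general hyperplanes of the first factor and $n-k$ of the second, all through this point, meet $\Gamma$ transversally there. So $\Gamma$ has a nonzero K\"unneth component of dimensions $(k,n-k)$. As the second sum in \eqref{expand} is empty, $\Gamma$ is one of the $p_i^+\times p_i^-$.
\end{proof}

\section{Smooth projective spherical varieties satisfying $(P_k)$}\label{sec4}

We treat general spherical varieties in Subsection \ref{general} and horospherical varieties in Subsection \ref{horosec}. Subsection \ref{examples} shows where the two cases differ.

\subsection{General spherical varieties}\label{general}

\begin{thm}\label{main}
Let $X$ be a smooth projective spherical variety of dimension $n$ satisfying $(P_k)$ for some $1\leq k\leq n-1$. Then $X$ satisfies $(P_1)$ and is Fano.
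\end{thm}

The divisor $-K_X$ is a positive combination of all $B$-stable prime divisors \cite{Br97a}, so it is ample under $(P_1)$. We prove $(P_1)$ by induction on $n$. We may assume $2\leq k\leq n/2$.

\emph{Throughout this subsection we suppose that $(P_k)$ holds and $(P_1)$ fails.} Then some extremal ray of the cone of curves is not nef. By \cite[Thm.~3.1]{Br93} it has a $G$-equivariant contraction $\pi:X\to X'$ onto a projective spherical variety. By \cite[Cor.~4.2]{Li15}, $\pi$ is birational and its exceptional locus $A$ satisfies
\begin{equation}\label{small}
\dim A<k.
\end{equation}
Recall that $A$ is the union of the fibers that have more than one point.

We first show that every fixed point in $A$ has index larger than $k$. We then use the local structure of $X$ to contradict this.

\subsubsection{Indices on the exceptional locus}

\begin{lem}\label{separation}
Let $W$ be a subvariety of dimension $l\in\{k,n-k\}$. Let $W'$ be a subvariety of dimension larger than $n-l$ such that $\pi(W\cap W')$ is finite. Then $W\cdot Z=0$ for every subvariety $Z\subseteq W'$ of dimension $n-l$.
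\end{lem}

\begin{proof}
Shrinking $W'$, we may assume $\dim W'=n-l+1$. By \eqref{small}, $W'\not\subseteq A$, so $\pi(Z)\neq\pi(W')$. Choose an effective Cartier divisor $D$ on $X'$ containing $\pi(Z)$ but not $\pi(W')$. Then $\pi^*D\cdot W'$ is the sum of $Z$ and an effective cycle. On the other hand $\pi^*D\cdot W'\cdot W=0$, because $W'\cdot W$ is supported in finitely many fibers of $\pi$. Since $W$ is nef, $W\cdot Z=0$.
\end{proof}

Fix a $T$-fixed point $y\in\pi(A)$ and put $F=\pi^{-1}(y)$. The fiber $F$ is connected and has positive dimension, so it contains at least two $T$-fixed points. Embed $X'$ equivariantly in some $\PP(R)$, normalized so that $T$ has weight zero at $y$.

\begin{lem}\label{dichotomy}
Let $\lambda$ be generic. Then either all points of $F^T$ have index smaller than $k$, or all have index larger than $k$.
\end{lem}

\begin{proof}
Let $\mathcal C$ be the set of components of $\Delta_0$ meeting $F\times F$. Call two distinct members \emph{adjacent} if their intersection has dimension $n-1$.

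\emph{Step 1. Every $\Gamma\in\mathcal C$ satisfies $\pi(\Gamma_1)\subseteq\PP(R_{\geq0})$ and $\pi(\Gamma_2)\subseteq\PP(R_{\leq0})$.} Choose a coordinate $s$ on $R_0$ with $s(y)\neq0$, and let $f$ be a coordinate on $R_m$. The relation $(f/s)(x_2)=t^m(f/s)(x_1)$ holds on $\mathcal G$ where $s(x_1)s(x_2)\neq0$. At $t=0$ it gives $f(x_2)=0$ if $m>0$, and $f(x_1)=0$ if $m<0$.

\emph{Step 2. The components $p^+\times p^-$, $p\in F^T$, are joined to each other by chains of adjacent members of $\mathcal C$.} Let $\mathcal Y$ be the normalization of $\mathcal G$. Let $\mathcal F\subseteq\mathcal Y$ be the closure of $\{(x,\lambda(t)x,t)\mid x\in F,\ t\neq0\}$. Its components dominate $\mathbb A^1$ and its general fiber is connected. So its fiber $\mathcal F_0$ is connected, by Stein factorization.

The completed local rings of $\mathcal Y$ are domains of dimension $n+1$. By Grothendieck's connectedness theorem \cite[Exp.~XIII, Thm.~2.1]{SGA2}, the components of the divisor $\mathcal Y_0$ through any given point are connected in codimension one. Hence so are the components of $\mathcal Y_0$ meeting $\mathcal F_0$. They map finitely onto members of $\mathcal C$. Finally, the map \eqref{local} lifts to $\mathcal Y$. For $p\in F^T$, the lift sends the origin to a point of $\mathcal F_0$ lying on a component over $p^+\times p^-$.

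\emph{Step 3.} Call $\Gamma$ \emph{low} if $\dim\Gamma_1<k$, and \emph{high} if $\dim\Gamma_2<n-k$. No component is both. A low and a high component meet in dimension at most $n-2$, so they are not adjacent. By Theorem \ref{cells}, every other component is $q^+\times q^-$ with $\ind_\lambda(q)=k$. By Step 2, it is enough to show that such a member of $\mathcal C$ has no adjacent member $\Gamma$.

Two distinct components of this last kind meet in codimension at least two, so $\Gamma$ would be low or high. If $\Gamma$ is low, adjacency forces $q^-\subseteq\Gamma_2$, and $\dim\Gamma_2>n-k$. By Step 1, $\pi(q^+\cap\Gamma_2)$ lies in $X'\cap\PP(R_0)\subseteq\pi(X^\lambda)$, which is finite. Lemma \ref{separation} gives $q^+\cdot q^-=0$, a contradiction. The case where $\Gamma$ is high is symmetric.
\end{proof}

\begin{prop}\label{index}
For every generic $\lambda$, all points of $A^T$ have index larger than $k$.
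\end{prop}

\begin{proof}
Suppose not. Then for some fiber $F$ as above and some generic $\lambda$, all indices on $F^T$ are smaller than $k$. For $-\lambda$ they are larger than $n-k\geq k$. The nongeneric cocharacters lie on finitely many hyperplanes. By Lemma \ref{dichotomy}, there are $\lambda_-,\lambda_+$ in adjacent chambers for which the indices on $F^T$ are smaller, respectively larger, than $k$. Let $\lambda_0$ be a general point of the common wall. In the rest of the proof, cells and gradings are taken for $\lambda_0$.

For $r\in F^T$, let $\Phi_r$ be the component of $X^{\lambda_0}$ through $r$. The index of $r$ jumps by at least two across the wall, and $\dim\Phi_r\leq2$ by Lemma \ref{fixed}. Hence $\Phi_r$ is a surface, $d^+(\Phi_r)=k-1$, and $r$ is its unique fixed point of $\lambda_+$-index two in $\Phi_r$. So $\Phi_r\cap F$ has only one $T$-fixed point, and therefore $\Phi_r\cap F=\{r\}$. Since $b_2(\Phi_r)>0$, some fixed point has $\lambda_+$-index one in $\Phi_r$, and thus index $k$ in $X$. By Lemma \ref{dichotomy} it is not in $A$. Hence $\Phi_r\not\subseteq A$.

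As $F^{\lambda_0}$ is finite, $F$ contains a $\lambda_0$-orbit whose limits at $0$ and $\infty$ are distinct points $p,q\in F^T$. The variety $W'=\Phi_p^+$ has dimension $k+1$. It contains $q$, which is not in the cell of $\Phi_p$.

The map $\Phi_p\to X'$ is finite over a neighborhood of $y$. So there is a homogeneous polynomial $s$ on $R_0$ with $s(y)\neq0$ such that $\Phi_p\cap\{s\neq0\}$ is affine. The part of the cell of $\Phi_p$ where $s\neq0$ is a bundle over this set, so it is affine too. Its complement in $W'\cap\{s\neq0\}$ therefore has pure codimension one. Let $Z$ be the closure of a component of this complement through $q$. Then $\dim Z=k$.

Let $C\subseteq X^{\lambda_0}$ be the closure of the set of limits, for $t\to0$, of the general points of $Z$. On $X'$ these limits are given by the projection $\PP(R_{\geq0})\dashrightarrow\PP(R_0)$, which is defined at $y$. Hence $y\in\pi(C)\subseteq\pi(\Phi_p)$. Thus $C\subseteq\Phi_r$ for some $r\in F^T$, and $r\neq p$ by the choice of $Z$. Since $\Phi_r$ and $\Phi_p$ are disjoint, $C\subseteq A\cap\Phi_r$, so $\dim C\leq1$. As $Z\subseteq C^+$, it follows that $C$ is a curve and $Z=C^+$.

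Choose an irreducible ample curve $\ell\subseteq\Phi_r$ not contained in $A$. Then $\dim\ell^-=n-k$. By Lemma \ref{flow}$(i)$,
\[
\pi(\ell^-\cap W')\subseteq\pi(\ell)\cap\pi(\Phi_p)\subseteq\pi(\ell\cap A),
\]
which is finite. Lemma \ref{separation} gives $\ell^-\cdot Z=0$. But Lemma \ref{flow}$(ii)$ gives $\ell^-\cdot Z=\ell\cdot C>0$.
\end{proof}

The next corollary is the only place where the induction hypothesis is used.

\begin{cor}\label{curve}
Let $\lambda$ act nontrivially on $X$, and let $\Phi$ be a component of $X^\lambda$ containing a curve contracted by $\pi$. Then $d^+(\Phi)\geq k$.
\end{cor}

\begin{proof}
Suppose that $d=d^+(\Phi)<k$. For a small generic perturbation of $\lambda$, the indices on $\Phi^T$ lie between $d$ and $d+\dim\Phi$, and the value $d$ occurs. Since $\Phi$ meets $A^T$, Proposition \ref{index} gives $k<d+\dim\Phi$ and $\Phi\not\subseteq A$. So the pullback to $\Phi$ of an ample divisor on $X'$ is big and has degree zero on a curve. Hence $\Phi$ fails $(P_1)$. By Lemma \ref{fixed} and induction, $\Phi$ fails $(P_{k-d})$. By Lemma \ref{flow}, $X$ fails $(P_k)$, a contradiction.
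\end{proof}

\subsubsection{Cocharacters with few positive weights}

\begin{proof}[Proof of Theorem \ref{main}]
Choose a $B^-$-fixed point $p\in A$, and put $Y=Gp$, $y=\pi(p)$ and $F=\pi^{-1}(y)$.

\medskip
\emph{Step 1. The point $y$ is not fixed by $G$.} Otherwise $X'_y$ is an affine $G$-variety, the Levi subgroup at $y$ is $G$, and there is no attached factor. Apply Lemma \ref{central} to generators of the weight monoid of $X'_y$. We get a central cocharacter $z$ whose weights on the maximal ideal of $y$ are all positive. Then $y$ is the only point of $X'_y$ having a limit in $X'_y$ under $z(t)$ as $t\to0$. So the cell of the component of $X^z$ through $p$ lies in $F$. For a small generic perturbation of $z$, the index of $p$ is at most $\dim F<k$. This contradicts Proposition \ref{index}.

\medskip
\emph{Step 2. Contracted curves through $p$.} Write $X_p=R_u(P)\times V$, where $V$ is a spherical $L$-module. Then $T_pX=\fu\oplus V$, where $\fu=T_pY$ is the Lie algebra of $R_u(P)$. Put $e=\dim A-\dim Y$. We distinguish two cases, and in each we choose a weight $\mu$.

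\emph{Case I: $\pi|_Y$ is not finite.} Some simple root $\alpha$ in $\fu$ is a root of the stabilizer of $y$. Every root of $\fu$ in the span of $\alpha$ and the roots of $L$ is the weight of a $T$-stable curve in $F$ through $p$. Put $\mu=\alpha$. By Step 1, $\fu$ contains at least two simple roots.

\emph{Case II: $\pi|_Y$ is finite.} Then $p$ and $y$ have the same stabilizer, and $e\geq\dim F\geq1$. Since $\pi(X_p)\subseteq X'_y$, we can take for $V$ the preimage of $N_y$ in $X_p$, so that $F\cap X_p\subseteq V$. As $V$ has finitely many $L$-orbits, the closed $L$-stable set $F\cap V$ is a nonzero cone. So it contains all highest weight vectors of some simple summand of $V$. Let $\mu$ be the highest weight of this summand. It is again the weight of a $T$-stable curve in $F$ through $p$.

For a cocharacter $\lambda$, let $s(\lambda)$ be the number of its nonpositive weights on $\fu$. Then $\lambda$ has $\dim Y-s(\lambda)+c(\lambda)$ positive weights on $T_pX$. Corollary \ref{curve} and \eqref{small} give:
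\begin{quote}
$(*)$ If $\lambda$ is nontrivial on $V$ and orthogonal to the weight of a $T$-stable curve in $F$ through $p$, then $c(\lambda)>s(\lambda)+e$.
\end{quote}

\emph{Step 3. A lower bound for $s$.} Let $L_1$ be an attached factor of rank $r$. Let $\theta$ be a long root of a simple factor $M$ of $L$. We claim that
\begin{equation}\label{budget}
s(\theta^\vee)+e\geq r+1\ \text{ if }M=L_1,\qquad s(\theta^\vee)+e\geq r+2\ \text{ if }M\neq L_1.
\end{equation}
We may assume that $\theta$ is the highest root of $M$. Let $\alpha'$ be a simple root in $\fu$ adjacent to $L_1$. At least $r$ positive roots $\beta$ of $L_1$ have a negative scalar product with $\alpha'$, and for them $\alpha'+\beta$ is a root of $\fu$. If $M\neq L_1$, then $\theta^\vee$ is nonpositive on $\alpha'$ and on all these roots. If $M=L_1$, the same holds with the possible exception of $\beta=\theta$, because $\langle\theta^\vee,\alpha'\rangle\leq-1$ and $\langle\theta^\vee,\beta\rangle\leq1$ for $\beta\neq\theta$. The remaining unit comes from a second simple root of $\fu$ in Case I, and from $e\geq1$ in Case II.

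\medskip
\emph{Step 4. If a block has an attached factor, then all its factors have rank one.} Otherwise, Lemma \ref{cheap} and \eqref{budget} give a factor $M$ of the block, of rank at least two, whose long roots $\theta$ satisfy $c(\theta^\vee)\leq s(\theta^\vee)+e$. We contradict $(*)$.

In Case I, $\alpha$ is adjacent to at most one simple root of $M$. So some long simple root of $M$ is orthogonal to $\alpha$, unless $M$ has type $C$ and $\alpha$ is adjacent to its long simple root $\delta$. In that case let $\delta'$ be the neighbor of $\delta$ in $M$. The root $\alpha+\delta+\delta'$ is the weight of a contracted curve, and it is orthogonal to $\delta$.

In Case II, Proposition \ref{list} shows that $\mu$ restricts on $M$ to a multiple, possibly zero, of a fundamental weight. It is orthogonal to a long simple root, except when $\mu$ is the highest weight of the block $\C^5$ of $SO_5$. In that case let $\lambda$ be the coroot of the short simple root. It is orthogonal to $\mu$, and $c(\lambda)=1\leq e$.

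\medskip
\emph{Step 5.} By Step 4, a block with an attached factor is one of
\begin{gather*}
\C^2,\qquad S^2\C^2,\qquad\C^2\oplus\C^2,\qquad\C^2\oplus(\C^2\otimes\C^2),\\
\C^2\otimes\C^2,\qquad(\C^2\otimes\C^2)\oplus(\C^2\otimes\C^2).
\end{gather*}
Call a factor $M$ of such a block an \emph{end} if $c(M)\leq2$. Each block in the first row has one end, and each block in the second row has two. By \eqref{budget} and $(*)$, no end has a coroot orthogonal to $\mu$. We show that there is at most one end.

Suppose that $\theta_1,\theta_2$ are the simple roots of two ends. Some $\lambda=a\theta_1^\vee-b\theta_2^\vee$ with $a,b>0$ is orthogonal to $\mu$, and $c(\lambda)\leq4$. The product $w$ of the two reflections sends $\lambda$ to $-\lambda$.

In Case I, the two reflections produce four roots from $\alpha$, and $\lambda$ is nonpositive on three of them. If $\alpha'$ is another simple root of $\fu$, then $\lambda$ is also nonpositive on $\alpha'$ or on $w\alpha'$. So $s(\lambda)\geq4$. In Case II, the summand of highest weight $\mu$ is $\C^2\otimes\C^2$. Its highest weight vectors form a cone of dimension three, so $e\geq3$, while $s(\lambda)\geq1$. Both cases contradict $(*)$.

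\medskip
\emph{Step 6.} Write $V=V'\oplus V''$, where $V'$ is the sum of the simple summands on which some attached factor acts nontrivially. Apply Lemma \ref{central} to the highest weights of $V''^*$. We get a cocharacter $z$ of $Z(L)$ with only negative weights on $V''$.

Let $\nu$ be a general dominant cocharacter of the product of the attached factors acting on $V$. Let $s'$ be the number of negative weights of $\nu$ on $\fu$, and $c'$ the number of its nonnegative weights on $V'$. For $N\gg0$ and a small generic perturbation $\lambda$ of $N\nu+z$, we have
\[
\ind_\lambda(p)\leq\dim Y-s'+c'.
\]
We claim that $c'-s'\leq e+1$. This is clear if $V'=0$. Otherwise, by Step 5, $V'$ lies in a single block of the first row, and $s'\geq1$. For the first three blocks, $c'\leq2$. For the fourth, $c'\leq3$, which suffices in Case II. In Case I the end is adjacent to $\alpha$, hence attached. If the other factor is not attached, then $V'=\C^2\otimes\C^2$ and $c'=2$. If it is attached, then both factors act nontrivially on $\fu$, so $s'\geq2$. This proves the claim.

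Therefore $\ind_\lambda(p)\leq\dim A+1\leq k$, contradicting Proposition \ref{index}.
\end{proof}

\subsection{Horospherical varieties}\label{horosec}

The aim of this subsection is the following result, where $\kappa(X)$ is the number defined in the introduction.

\begin{thm}\label{horo}
Let $X$ be a smooth projective horospherical variety of dimension $n$, and let $1\leq k\leq n-1$. Then $X$ satisfies $(P_k)$ if and only if it satisfies $(P_1)$ and $\min\{k,n-k\}<\kappa(X)$. If $(P_1)$ holds and $\kappa(X)$ is finite, then $\kappa(X)\leq n/2$.
\end{thm}

By Theorem \ref{main} we may assume that $X$ satisfies $(P_1)$. We write $\kappa=\kappa(X)$. After describing $X$ explicitly, we prove $(P_k)$ for $k<\kappa$. Then we construct negative intersection numbers in the remaining range.

\subsubsection{Preliminaries}

We may assume that the derived group of $G$ is simply connected. Let $\fB$ be the set of $B$-stable prime divisors of $X$, with the colors identified with simple roots. By \cite[Thm.~4.13, Prop.~4.32, Lem.~4.33]{Li15}, the fan of $X$ is that of a product of projective spaces, and the colors outside $\fD_X$ have image zero in the lattice. Grouping the rays according to the factors gives a partition
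\[
\fB=\fD_0\sqcup J_1\sqcup\dots\sqcup J_t,\qquad|J_i|\geq2,\qquad\fD_X=S\cap\textstyle\bigcup J_i.
\]

For $j\in\fB\cap S$, let $V_j$ be the fundamental module of highest weight $\omega_j$. For the $G$-stable divisors $j$, put $V_j=\C$. Let $v_j\in V_j$ be a highest weight vector. For $I\subseteq\fB$, put $C_I=G\cdot\bigoplus_{j\in I}\C v_j$ and $P(I)=P(I\cap S)$.

Let $\widehat X\subseteq C_\fB$ be the open set where $x_\alpha\neq0$ for all $\alpha\in\fD_0$ and $(x_j)_{j\in J_i}\neq0$ for all $i$. Then $X$ is the image of $\widehat X$ in
\[
\prod_{\alpha\in\fD_0}\PP(V_\alpha)\times\prod_i\PP\Big(\bigoplus_{j\in J_i}V_j\Big),
\]
since the two varieties have the same open orbit and the same colored fan. The central torus of $G$ acts by scaling the $V_j$.

Call $K\subseteq\bigcup J_i$ \emph{admissible} if it contains no $J_i$. Pasquier's smoothness criterion \cite[Thm.~2.6]{Pa06} says the following. For admissible $K$, each connected component of $S\setminus(\fB\setminus K)$ contains at most one element of $K$. If it contains one, then it has type $A_r$ or $C_r$, and this element is its first vertex.

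For $\gamma\in\fD_X$, let $\Gamma_\gamma$ be the component of $S\setminus(\fB\setminus\{\gamma\})$ containing $\gamma$. Let $c_\gamma$ be the dimension of its standard module, so $c_\gamma=r+1$ or $2r$. Put $c_j=1$ for $j\notin S$. For admissible $K$, the open set $\{x_j\neq0\text{ for all }j\notin K\}$ of $C_\fB$ is a vector bundle of rank $\sum_{j\in K}c_j$ over its subset where the $x_j$, $j\in K$, vanish. In particular $Z_j=\{x_j=0\}\subseteq X$ has codimension $c_j$.

By the Bruhat decomposition, the $B^-$-orbits of $X$ are the images of the sets
\[
O_{K,w}=B^-w\cdot\prod_{j\in\fB\setminus K}\C^*v_j.
\]
Here $K$ is admissible and $w$ is an element of the Weyl group whose right descents lie in $\fB\setminus K$. We have
\begin{equation}\label{codim}
\operatorname{codim}O_{K,w}=\ell(w)+\sum_{j\in K}c_j.
\end{equation}
We denote by $\sigma_w$ the Schubert class of codimension $\ell(w)$ attached to $w$.

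The projection $X\to G/P(\fD_0)$ is locally trivial with fiber $\prod X_i$. By \cite[\S\S1.2--1.4]{Pa09}, $X_i$ is a projective space unless $J_i$ consists of two roots in the same component of $S\setminus\fD_0$. In that case $X_i$ is either one of the five nonhomogeneous varieties in the introduction, or one of
\begin{equation}\label{homog}
(A_m,\alpha_1,\alpha_m),\qquad(A_m,\alpha_j,\alpha_{j+1}),\qquad(D_m,\alpha_{m-1},\alpha_m).
\end{equation}
These are a quadric, a Grassmannian and a spinor variety.

\subsubsection{Cycles of codimension less than $\kappa$}

\begin{prop}\label{positive}
If $k<\kappa$, then every subvariety of codimension $k$ in $X$ is nef.
\end{prop}

If $\kappa=\infty$, then no component of the Dynkin diagram meets both $\fD_0$ and $\fD_X$. So $X=G/P(\fD_0)\times\prod X_i$, and $X$ is homogeneous. We therefore assume $\kappa<\infty$.

Call $J_i$ a \emph{close pair} if it consists of two roots joined by a path with fewer than $\kappa$ vertices. Divide $\fB$ into \emph{clusters}: the set $\fD_0$, the close pairs, and the remaining elements as singletons. By the definition of $\kappa$ and the smoothness criterion:
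\begin{quote}
$(**)$ Two roots of $\fB$ joined by a path with fewer than $\kappa$ vertices lie in the same cluster.
\end{quote}

Let $X^0$ be the complement of the $Z_j$ with $c_j\geq\kappa$. Then $\CH^l(X)=\CH^l(X^0)$ for $l<\kappa$. For a cluster $I$, let $C_I^0\subseteq C_I$ be the projection of the preimage of $X^0$ in $\widehat X$. It is an open subset. If $c_\gamma<\kappa$, then by $(**)$ every vertex adjacent to $\Gamma_\gamma$ lies in the cluster of $\gamma$. So the vector bundle description and formula \eqref{codim} hold on $C_I^0$ with the same numbers $c_j$. In particular $C_I^0$ is smooth.

\begin{lem}\label{pair}
Let $I$ be a close pair. Then $\PP(C_I)$ embeds in a rational homogeneous space such that every effective class of codimension less than $\kappa$ on $\PP(C_I^0)$ is the restriction of an effective rational class.
\end{lem}

\begin{proof}
Let $\Gamma$ be the component of $S$ containing $I$. The pairs of types $B_m$, $B_3$, $F_4$, $G_2$ and $(C_m,\alpha_{m-1},\alpha_m)$ are never close, by the table of the $\kappa_i$.

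Suppose that $I$ has type $(A_m,\alpha_1,\alpha_m)$, so that $m<\kappa$. A root of $\fD_0$ adjacent to this $A_m$ would be joined to $I$ by a path with at most $m$ vertices. Hence $\Gamma=A_m$. Suppose that $I$ has type $D_m$. No root of $\fD_0$ is adjacent to $I$, so $I$ consists of two leaves of $\Gamma$ at its branch vertex. In these two cases, and when $I$ is an edge of a diagram $\Gamma$ of type $A$, the variety $\PP(C_I)$ is in the list \eqref{homog} and is itself homogeneous.

In the remaining case $I$ is a simple edge and $\Gamma$ is not of type $A$. One side of this edge is a simply laced chain $\beta_1,\dots,\beta_{a-1}$, and $I=\{\beta_{a-1},\gamma\}$. We have $c_\gamma\geq\kappa$. Indeed, otherwise $\Gamma_\gamma$ is the whole other side, so $\Gamma$ has type $C$, and then the table gives $\kappa\leq c_\gamma$.

Let $E$ be the fundamental module of $\beta_1$. Let $u_1,\dots,u_a\in E$ have weights $\omega_{\beta_1},\ \omega_{\beta_1}-\beta_1,\ \dots,\ \omega_{\beta_1}-\beta_1-\dots-\beta_{a-1}$. Then $u_1\wedge\dots\wedge u_{a-1}$ and $u_1\wedge\dots\wedge u_a$ are highest weight vectors of weights $\omega_{\beta_{a-1}}$ and $\omega_\gamma$. This gives embeddings
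\[
G/P(\gamma)\subseteq\Gr(a,E),\qquad\PP(C_I)\subseteq\Gr(a,E\oplus\C).
\]
The open set $\{x_\gamma\neq0\}$ of $\PP(C_I)$ contains $\PP(C_I^0)$. It consists of the graphs of the linear forms on the subspaces parametrized by $G/P(\gamma)$. So it is the total space of a globally generated vector bundle on $G/P(\gamma)$. Intersecting with a general section shows that each effective class on it is the pullback of an effective class on $G/P(\gamma)$. It remains to see that the Schubert classes of $G/P(\gamma)$ of codimension $l<\kappa$ are restrictions of Schubert classes of the Grassmannian.

Such a class is $\sigma_w$, where the support of $w$ is connected and contains $\gamma$. By $(**)$ the support lies in $\Gamma'=\{\beta_1,\dots,\beta_{a-1}\}\cup\Gamma_\gamma$. So restriction to the flag variety of $(\Gamma',\gamma)$ is an isomorphism in codimension $l$, and it preserves Schubert classes.

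If $\Gamma'$ has type $A$, this flag variety is a sub-Grassmannian and we are done. If $\Gamma'$ has type $C_m$, it is the Grassmannian of isotropic $a$-planes in $\C^{2m}$, and $l<c_\gamma=2(m-a)+2$. The Giambelli formula of \cite[Thm.~1]{BKT17} expresses its Schubert class of shape $\rho$ in the Chern classes of the quotient bundle. It reduces to the usual Schur determinant unless $\rho_i+\rho_j>2(m-a)+j-i$ for some $i<j$. This cannot happen when $|\rho|=l$, so the class is the restriction of a Schubert class.
\end{proof}

\begin{proof}[Proof of Proposition \ref{positive}]
It is enough to treat the closure $W$ of an orbit $O_{K,w}$ of codimension $k<\kappa$. Each connected component of the support of $w$ contains a right descent, and by $(**)$ it meets only one cluster. So $w=\prod_Iw_I$, where the $w_I$ commute, have disjoint supports, and have their right descents in $I\setminus K$. The projection of $O_{K,w}$ to $C_I^0$ is the orbit with data $(K\cap I,w_I)$. Let $W_I\subseteq C_I^0$ be its closure and $k_I$ its codimension. By \eqref{codim}, $k=\sum k_I$. Thus an orbit of codimension less than $\kappa$ is determined by its projections, and its codimension is the sum of theirs.

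Let $W_I'\subseteq X^0$ be the set of points whose $I$-coordinates lie in $W_I$. Its components are orbit closures, of codimension at most $k_I$ because $C_I^0$ is smooth. By the last paragraph, $W_I'$ is irreducible of codimension $k_I$. In the same way $\bigcap W_I'=W\cap X^0$. So $\prod[W_I']$ is a positive multiple of $[W]$ in $\CH^k(X^0)=\CH^k(X)$. Since products of nef classes are nef, it suffices to show that each $[W_I']$ is the restriction of a nef class on $X$. Pullbacks of effective classes from homogeneous spaces are nef, by Kleiman's transversality theorem.

If $I=\fD_0$, the class is pulled back from $G/P(\fD_0)$. If $I$ is a close pair, we apply Lemma \ref{pair} and the morphism $X\to\PP(C_I)$.

Finally let $I=\{j\}$ with $j\in J_i$, and let $h$ be the hyperplane class given by $J_i$. If $c_j<\kappa$, then $C_I=V_j$ and $W_I$ is a linear subspace. If $c_j\geq\kappa$, then $W_I'$ is the preimage of a Schubert variety under $X^0\to G/P(j)$. By $(**)$, the Schubert classes of $G/P(j)$ of codimension less than $\kappa$ are indexed by elements supported in $\Gamma_j$, so there is at most one in each codimension. In both cases $[W_I']$ is a positive multiple of $h^{k_I}$.
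\end{proof}

\subsubsection{Negative intersection numbers}

We treat separately the two kinds of numbers in the definition of $\kappa$.

\begin{prop}\label{path}
Suppose that a shortest path from $\fD_X$ to $\fD_0$ has $d+1$ vertices. Then $d+1\leq n/2$, and $(P_k)$ fails for $d+1\leq k\leq n-d-1$.
\end{prop}

\begin{proof}
Let the path go from $\gamma\in\fD_X$ to $\alpha\in\fD_0$, and let $s_1,\dots,s_{d+1}$ be its simple reflections, in order. Its first $d$ vertices lie in $\Gamma_\gamma$, so $d+1\leq c_\gamma$. On $G/B$ we have
\begin{equation}\label{antipode}
\sum_{j=0}^{d+1}(-1)^j\,\sigma_{s_j\cdots s_1}\,\sigma_{s_{j+1}\cdots s_{d+1}}=0.
\end{equation}
This is a case of the antipode identity of Schubert calculus, and it follows by induction on $d$. Indeed, it is trivial for $d=0$. For $d>0$, the divided difference operators of the two endpoints send the left side to the corresponding sums for shorter paths, up to sign, and the other operators kill every term. A class of positive degree killed by all these operators is zero.

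Let $\varphi:X\to X''$ be the projection that forgets $x_\alpha$, where $X''$ is its image. Put $Z=Z_\gamma$. Let $L'$ be the Levi factor of $P(\fB\setminus\{\alpha,\gamma\})$. A general fiber $F$ of $Z\to\varphi(Z)$ is the flag variety of $L'$ marked at $\alpha$. At least $c_\gamma-1$ positive roots $\beta$ of $\Gamma_\gamma$ have a negative scalar product with $\alpha$. Counting $\alpha$ and the roots $\alpha+\beta$ gives $f:=\dim F\geq c_\gamma$. Hence
\begin{equation}\label{half}
d+1\leq c_\gamma\leq n/2\leq\dim Z.
\end{equation}

Let $H$ be a very ample divisor on $X$. We claim that some subvariety $W$ of codimension $d+1$ satisfies $\varphi(W)\neq X''$ and $W\cdot F\cdot H^{f-d-1}\neq0$.

Put $w=s_{d+1}\cdots s_1$. Let $W_0$ be the closure of the preimage of a Schubert variety of class $\sigma_w$ under $X\setminus Z\to G/P(\gamma)$. Let $N\subseteq X$ be the vector bundle of rank $c_\gamma$ over $F$ with fiber coordinate $x_\gamma$. Then $\PP(N)$ is the flag variety of $L'$ marked at $\alpha$ and $\gamma$, and its relative hyperplane class is $\omega_\gamma$. For $1\leq j\leq d$, the class $\sigma_{s_j\cdots s_1}$ restricts on $\PP(N)$ to a multiple of $\omega_\gamma^j$. This is because it is the only Schubert class of codimension $j$ on the flag variety of $L'$ marked at $\gamma$.

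The class $\omega_\gamma$ vanishes on $N\setminus F$, and $\CH^*(N\setminus F)=\CH^*(F)/([Z]|_F)$. So \eqref{antipode} gives, with rational coefficients,
\[
[W_0]|_F\equiv\pm\sigma_{w^{-1}}\pmod{[Z]|_F}.
\]
Here $\sigma_{w^{-1}}$ is a Schubert class of $F$, so it has positive degree. Hence either $W=W_0$ has nonzero degree on $F$, or $c_\gamma=d+1$ and $W=Z$ has nonzero degree on $F$. Both are defined by conditions on $x_\gamma$, so neither dominates $X''$. This proves the claim.

Choose a subvariety $W'\supseteq W$ of codimension $d$ with $\varphi(W')\neq\varphi(W)$, for instance a component of a general complete intersection through $W$. Let $D$ be the pullback of a very ample divisor on $X''$ containing $\varphi(W)$ but not $\varphi(W')$. The effective cycle $D\cdot W'$ contains $W$, and it has degree zero on $F$. So one of its components $W''$ has negative degree on $F$. With $b=\dim\varphi(Z)$, this says that
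\[
W''\cdot Z\cdot D^b\cdot H^{f-d-1}<0.
\]
This product contains $\dim Z-d-1$ base point free divisors. Multiply $W''$ by $k-d-1$ of them, and $Z$ by the others. We see that $(P_k)$ fails for $d+1\leq k\leq\dim Z$. The proposition follows from \eqref{half} and duality.
\end{proof}

\begin{prop}\label{five}
Let $X$ be one of the five nonhomogeneous varieties of Picard number one, of dimension $n$, and let $\kappa$ be the number in the table. Then $\kappa\leq n/2$, and $(P_k)$ fails for $\kappa\leq k\leq n-\kappa$.
\end{prop}

\begin{proof}
Write the pair as $\{\alpha,\gamma\}$, in the order given below, and put $Z=Z_\gamma=G/P(\alpha)$. At the point $[v_\alpha]$, the weights of the tangent space of $Z$ are the $-\beta$, for the positive roots $\beta$ with $\alpha$ in their support. The normal weights are the $\mu-\omega_\alpha+\tau$. Here $\mu$ runs over the orbit of $\omega_\gamma$ under the Weyl group of $\Gamma_\gamma$, and $\tau$ is the character of the central torus that scales $x_\gamma$.

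In each case we choose $\mu_0$ in this orbit with $\langle\alpha^\vee,\mu_0\rangle\geq2$. Consider the cocharacters $\lambda$ orthogonal to $\alpha$ and to $\mu_0-\omega_\alpha+\tau$. The second condition only fixes the central part of $\lambda$. The remaining $n-2$ weights of $-\lambda$ are the values of $\lambda$ on
\begin{equation}\label{forms}
\beta\quad(\beta\neq\alpha),\qquad\qquad\mu_0-\mu\quad(\mu\neq\mu_0).
\end{equation}
Suppose that none of these values is zero, and that $q$ of them are positive. Then the fixed component through $[v_\alpha]$ is a surface containing the Schubert line of $Z$. The self-intersection of this line is $1-\langle\alpha^\vee,\mu_0\rangle<0$. By Lemma \ref{flow}, $(P_{q+1})$ fails. We now determine values taken by $q$.

\medskip
\emph{Types $(B_m,\alpha_{m-1},\alpha_m)$ and $(C_m,\alpha_j,\alpha_{j+1})$.} In type $B_m$, take $\alpha=\alpha_m$, $\mu_0=\sum_i\varepsilon_i-\varepsilon_{m-1}$ and $\lambda=(a_1,\dots,a_{m-2},b,0)$. The values \eqref{forms} are
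\[
b,\ b,\ -b;\qquad a_i,\ a_i,\ a_i+b,\ a_i-b;\qquad a_i+a_{i'}\ \ (i<i').
\]
In type $C_m$, take $\alpha=\alpha_j$, $\mu_0=\varepsilon_1+\dots+\varepsilon_j-\varepsilon_{j+1}$ and $\lambda=(a_1,\dots,a_{j-1},b,b,u_1,\dots,u_{m-j-1})$. The values are
\[
2b,\ 2b,\ -2b;\qquad a_i+b,\ a_i+b,\ a_i-b,\ 2a_i;\qquad a_i+a_{i'}\ \ (i<i'),\quad a_i\pm u_l,\quad\pm b\pm u_l.
\]
In both types, consider the seven values formed by the first three and the four attached to one $a_i$. As $(a_i,b)$ varies near the origin, the number of positive ones among them takes all values from $1$ to $6$.

Fix general $u_l$. Move $(a_i)$ along a general path, from all $a_i\ll0$ to all $a_i\gg0$, keeping $b$ very small and of either sign. At a general point of the path, $q$ takes two consecutive values. When some $a_i+a_{i'}$ or $a_i\pm u_l$ changes sign, both values shift by one. When some $a_i$ changes sign, both shift by four, and the intermediate values occur by the previous paragraph. The smaller value at the start is $1$ in type $B_m$ and $2(m-j)-1$ in type $C_m$; in both cases it is $\kappa-1$. The larger value at the end is $n-\kappa-1$. So $\kappa<n-\kappa$, and $q$ takes all values between these two.

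\medskip
\emph{Type $(B_3,\alpha_1,\alpha_3)$, $n=9$.} Take $\alpha=\alpha_3$, $\mu_0=\varepsilon_3$ and $\lambda=(a,b,0)$. The values are $a,a,-a,b,b,-b,a+b$. So $q=2,3,4,5$ all occur.

\medskip
\emph{Type $F_4$, $n=23$.} Take $\alpha=\alpha_3$ and $\mu_0=\omega_2-\alpha_2$. Let $\lambda$ have the values $x,-1,0,z$ on $\alpha_1,\dots,\alpha_4$. With multiplicities in brackets, the values \eqref{forms} are
\begin{gather*}
1,\quad-1\ [2];\qquad x,\quad x-1\ [2],\quad x-2;\qquad z,\quad2z-1,\quad z-1\ [2];\\
x+z-1\ [2],\quad2x+2z-3,\quad x+z-2\ [2];\\
x+2z-1,\quad x+2z-2\ [3],\quad x+2z-3.
\end{gather*}
For $x\ll0$ and bounded $z$ we get $q=1,2,3,5$. For $z\ll0$ and $x=3/2$ we get $q=4$. For $z\gg0$ and bounded $x+2z$ we get $q=6,9,10$. For $x\gg0$ and bounded $x+z$ we get $q=7,8$. So $(P_k)$ fails for $2\leq k\leq11$, and by duality for $2\leq k\leq21$.

\medskip
\emph{Type $G_2$, $n=7$.} Take $\alpha=\alpha_1$ and $\mu_0=\omega_2-\alpha_2$. Then $q=1$ and $q=4$ occur, so $(P_2)$ and $(P_5)$ fail. For $k=3$ we use Theorem \ref{cells}. The Schubert varieties of the quadric $Z=Q^5$ of dimensions $3$ and $4$ are closures of cells of $X$. Under $(P_3)$, their intersection number in $X$ would be $0$ or $1$. The normal bundle $N$ of $Z$ has Chern roots $\omega_1-\omega_2$ and $\omega_2-2\omega_1$. The relation
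\begin{equation}\label{g2}
\omega_2^2-3\omega_1\omega_2+3\omega_1^2=0
\end{equation}
on $G_2/B$ gives $c_2(N)=\omega_1^2$. So the intersection number is $\int_Z\omega_1^2\cdot\omega_1\cdot c_2(N)=2$. Hence $(P_3)$ and $(P_4)$ fail.
\end{proof}

\begin{proof}[Proof of Theorem \ref{horo}]
By Propositions \ref{positive} and \ref{path}, it remains to consider a nonhomogeneous factor $X_i$ of the fiber. We must show that $(P_k)$ fails on $X$ for $\kappa_i\leq k\leq n-\kappa_i$.

Let $W,W'\subseteq X_i$ have negative intersection number. Multiply them by linear sections of complementary dimensions of the product of the other factors. This gives pairs with negative intersection number in the fiber, where the dimension of $W$ has been raised by any amount up to $\sum_{j\neq i}\dim X_j$.

Next take a Schubert variety of any dimension in $G/P(\fD_0)$, together with the opposite Schubert variety meeting it transversally at one point. Trivialize the fibration near this point, form the products with the pair in the fiber, and take closures. The closures meet only over that point, so their intersection number is unchanged. Thus if $X_i$ fails $(P_j)$, then $X$ fails $(P_k)$ for $j\leq k\leq j+n-\dim X_i$. Proposition \ref{five} completes the proof.
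\end{proof}

\begin{cor}\label{middle}
A smooth projective horospherical variety of dimension $n\geq2$ satisfies $(P_{\lfloor n/2\rfloor})$ if and only if it is a rational homogeneous space.
\end{cor}

\begin{proof}
By Theorem \ref{horo}, the condition forces $(P_1)$ and $\kappa=\infty$, and we have seen that $X$ is then homogeneous. The converse is Kleiman's transversality theorem.
\end{proof}

\subsection{Two examples}\label{examples}

We show that neither Corollary \ref{middle} nor the monotonicity in $k$ given by Theorem \ref{horo} extends to all spherical varieties.

\begin{exa}\label{fivefold}
By \cite{Ru10}, a general hyperplane section of the Lagrangian Grassmannian $LG(3,6)$ is a completion of $SL_3/SO_3$, and it is not homogeneous. It has dimension five, and its even Betti numbers all equal one by the Lefschetz theorem. So it satisfies every $(P_k)$.
\end{exa}

\begin{exa}\label{exeight}
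Let $V_7$ be the space of imaginary complex octonions. Call a subspace \emph{null} if the product vanishes on it. The null lines form the quadric $Q^5$, and the null planes form the fivefold $\mathcal N=G_2/P(\alpha_2)$. Put
\[
X=\{[v_1\otimes e_1+v_2\otimes e_2]\mid v_1,v_2\text{ span a null subspace}\}\subseteq\PP(V_7\otimes\C^2).
\]
The annihilator $\Ann(v)\subseteq V_7$ of a nonzero null vector has dimension three. So each open set $\{v_i\neq0\}$ of $X$ is a vector bundle of rank three over $Q^5$, and $X$ is smooth of dimension eight. It is the two-orbit variety of $G_2\times PGL_2$ found by Pasquier \cite[Thm.~0.2]{Pa09}.
\end{exa}

\begin{prop}\label{eightfold}
The variety $X$ of Example \ref{exeight} is spherical. It satisfies $(P_k)$ if and only if $k\neq3,5$.
\end{prop}

\begin{proof}
Let $\iota:Y=Q^5\times\PP^1\to X$ be the locus of tensors of rank one. The blow-up of $X$ along $Y$ is the $\PP^3$-bundle $\PP(\mathcal U\otimes\C^2)$ over $\mathcal N$, where $\mathcal U$ is the tautological bundle. The exceptional divisor is $E=G_2/B\times\PP^1$. The blow-up formula gives $b_2(X)=b_4(X)=1$ and $b_8(X)=2$.

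Over each Schubert cell of $\mathcal N$, a Borel subgroup of $G_2\times PGL_2$ has two orbits in $X\setminus Y$. They correspond to the two Bruhat cells of $PGL_2$. So $X$ is spherical, and $(P_1)$ and $(P_2)$ hold.

Put $x=\omega_1$ and $\eta=\omega_2$, and let $y$ be the class of a point of $\PP^1$. At a null line $\ell$, the normal bundle of $Y$ is $\operatorname{Hom}(\ell,\Ann(\ell)/\ell)\otimes\mathcal O_{\PP^1}(2)$. On $E$, its tautological subbundle has class $2x-\eta+2y$, and the quotient has class $\eta-x+2y$. By \eqref{g2}, its second Chern class is $x^2+2xy$. Let $a,a'$ be classes on $Y$, and let $W\not\subseteq Y$ be a subvariety with strict transform $\widetilde W$. Then
\[
\iota_*a\cdot\iota_*a'=\int_Yaa'(x^2+2xy),\qquad\iota_*a\cdot W=\int_{E\cdot\widetilde W}a(\eta-x+2y).
\]

If $W$ is a fiber $\PP^3$, then $E\cdot\widetilde W=\PP^1\times\PP^1$, on which $\eta=0$. So $\iota_*y\cdot W=-1$, and $(P_3)$ fails.

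There are four Borel orbit closures of dimension four. The two in $Y$ have classes $u=\iota_*(xy)$ and $v=\iota_*(x^2)$. They satisfy $u^2=0$, $uv=2$ and $v^2=4$, so they form a rational basis.

The third, $W_1$, is the image of the $\PP^3$-bundle over the Schubert line of $\mathcal N$. Here $E\cdot\widetilde W_1=\Sigma_1\times\PP^1$, where $\Sigma_1$ is the Schubert surface with $\eta^2=0$ and $x\eta=x^2=1$. Thus $u\cdot W_1=0$ and $v\cdot W_1=2$, so $[W_1]=u$.

The fourth, $W_2$, is the closure of $\{0\neq v_2\in U_0,\ v_1\in\Ann(v_2)\}$, where $U_0$ is the Borel-stable null plane. Its strict transform is generically a $\PP^2$-bundle over the Schubert surface of $\mathcal N$, and its general fiber meets $E$ in two lines. So $E\cdot\widetilde W_2=\Sigma_2\times\PP^1+\Sigma_3\times\{\mathrm{pt}\}$. Here $\Sigma_2$ is the Schubert surface with $x^2=0$, $x\eta=1$ and $\eta^2=3$. The threefold $\Sigma_3$ is the $\PP^1$-bundle over the Schubert surface of $\mathcal N$, and on it $x^2(\eta-x)=x\eta^2/3=1$. Thus $u\cdot W_2=v\cdot W_2=1$, so $[W_2]=(v-u)/2$.

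It follows that $\Psef^4(X)$ is generated by $u$ and $[W_2]$. Both have square zero, and their product is $1$. Hence $(P_4)$ holds.
\end{proof}

\end{document}
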